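\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A SHORT PROOF OF ALMOST OPTIMAL LOCAL WELL-POSEDNESS FOR
MAXWELL-KLEIN-GORDON IN $1+4$ DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Selberg's theorem that the Coulomb gauge
Maxwell-Klein-Gordon equations on $\R^{1+4}$ are locally well-posed for
$H^s$ data of any size, $s>1$. It rests on one Strichartz inequality and
one null form lemma, both proved here. The only addition to the usual
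$X^{s,b}$ norm is an $L^1_tL^3_x$ norm of the source in Maxwell's equation.
\end{abstract}

\section{Introduction}

Our aim is to simplify the local theory of the Maxwell-Klein-Gordon (MKG)
system on $\R^{1+4}$ in the whole range $s>1$ above the scaling exponent.

The result is due to Selberg \cite{Se}. It followed work on model problems
by Klainerman and Machedon \cite{KM2} and by Klainerman and Tataru \cite{KT},
which had been simplified and extended to large data by Klainerman and
Selberg \cite{KS}. The critical case $s=1$ was later treated in
\cite{KST,OT,KL} and, for small data with a mass term, in \cite{Ga}. These
papers rely on a parametrix for a magnetic wave operator and are much longer.

The proof in \cite{Se} is the simplest we know of. It imports three results:
the null form estimates of \cite{KS}, set in auxiliary spaces defined by
duality against functions with positive Fourier transform; a linear theory
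for such spaces \cite{Se2}; and the bilinear Strichartz theorem of \cite{KT}.
It also develops a space-time regularity theory for the variable coefficient
elliptic equation satisfied by $A_0$, and it identifies $\partial_tA_0$ by
approximation with smooth solutions. We need none of these, because of three
changes.

First, we use the covariant derivative $D_0\phi$ as an unknown. The system
becomes polynomial, $\partial_tA_0$ drops out, and an implicit elliptic
equation has to be solved only at $t=0$. This is the Hamiltonian choice of
variables. Bechouche, Mauser and Selberg \cite{BMS} used it for the
nonrelativistic limit on $\R^{1+3}$; see also \cite{MN}.

Second, our auxiliary norm is an ordinary $L^1_tL^3_x$ norm of the source of
$A$. It is recovered from the equation by H\"older's inequality and the
Strichartz estimate on cubes of \cite{KT}, with no analysis of modulations,
and it is trivial to localize in time. It is used once, to bound angular
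pieces of $A$ in $L^1_tL^\infty_x$. Bounds of that type go back to \cite{KT},
and they are derived from Lebesgue norms of the source in \cite{St,KST,Ga}.
Our observation is that above scaling the single norm $L^1_tL^3_x$ is enough.

Third, we prove estimates at only one exponent, close to $1$. Since the system
is polynomial, a telescoping argument familiar from paradifferential calculus
\cite{Me} then gives all larger exponents and the persistence of regularity.

Apart from textbook harmonic analysis, we quote only the linear estimates
\eqref{Lin1}, \eqref{Lin2} and the Leibniz rule \eqref{Leibniz}.

\subsection{The system and the main result}

The unknowns are a real scalar $A_0$, a real vector field $A=(A_1,\dots,A_4)$
and a complex scalar $\phi$ on $\R^{1+4}$. Fix a mass $m\ge0$ and put
$$
  \square=-\partial_t^2+\Delta,\qquad D_0=\partial_t+iA_0,\qquad
  J=\Im(\phi\overline{\nabla\phi})-|\phi|^2A .
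$$
In the Coulomb gauge, MKG reads
\begin{subequations}\label{MKG}
\begin{align}
  \Delta A_0&=-\Im(\phi\overline{\partial_t\phi})+|\phi|^2A_0,\label{MKGa}\\
  \square A&=-J-\nabla\partial_tA_0,\label{MKGb}\\
  \square\phi&=-2iA\cdot\nabla\phi+2iA_0\partial_t\phi+i(\partial_tA_0)\phi
     +(|A|^2-A_0^2+m^2)\phi,\label{MKGc}\\
  \dv A&=0.\label{MKGd}
\end{align}
\end{subequations}
By \emph{$H^s$ data} we mean values of $A,\phi$ in $H^s$ and of
$\partial_tA,\partial_t\phi$ in $H^{s-1}$ at $t=0$, with $A$ and
$\partial_tA$ divergence free. We look for distributional solutions
with\footnote{In \cite{Se} the last condition is written
$A_0\in C^1([0,T],L^2)$. It concerns the derivative only, since
$A_0(t)\notin L^2$ when the total charge is nonzero.}
\begin{equation}\label{Reg}
\begin{gathered}
  A,\phi\in C([0,T],H^s)\cap C^1([0,T],H^{s-1}),\\
  A_0\in C([0,T],\dot H^1),\qquad \partial_tA_0\in C([0,T],L^2).
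\end{gathered}
\end{equation}
Let $H^{s,\theta}$ be the wave-Sobolev space of section \ref{Spaces}. Call a
solution \emph{admissible} if, for some $s>1$ and $\theta>\frac12$, it
satisfies \eqref{Reg}, the fields $A,\phi$ extend to elements of
$H^{s,\theta}$, and at least one of $\partial_t\phi$, $D_0\phi$ extends to an
element of $H^{s-1,\theta}$. This class contains the uniqueness class of
\cite{Se}, and it involves no auxiliary norm.

\begin{theorem}\label{Main}
Let $s>1$.
\begin{itemize}
\item[(a)] {\bfseries(Existence)} For all $H^s$ data, \eqref{MKG} has an
admissible solution satisfying \eqref{Reg}, where $T>0$ is a continuous
function of the norm of the data.
\end{itemize}
Moreover, any admissible solution with $H^s$ data, on any interval $[0,T]$,
has the following properties.
\begin{itemize}
\item[(b)] {\bfseries(Uniqueness)} No other admissible solution on $[0,T]$
has the same data.
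\item[(c)] {\bfseries(Persistence)} It satisfies \eqref{Reg} on all of
$[0,T]$ with this exponent $s$, however large.
\item[(d)] {\bfseries(Dependence on the data)} All nearby $H^s$ data have
admissible solutions on $[0,T]$, and these depend on the data in a Lipschitz
manner in the norms \eqref{Reg}.
\item[(e)] {\bfseries(Smoothness)} If its data are $H^s$ data for every $s$,
it is $C^\infty$ on $[0,T]\times\R^4$.
\end{itemize}
\end{theorem}

\subsection{The null condition and the exponent $3$}

The following count motivates the auxiliary norm. The hardest part of
$A\cdot\nabla\phi$ arises when $A$ has frequency $\mu$ and lies at distance
$d\le\mu$ from the light cone in Fourier space, while $\phi$ and the product
have higher frequency and lie closer to the cone. The interaction is then
confined to sectors of aperture $\alpha=(d/\mu)^{1/2}$, and we want to put $A$
in $L^1_tL^\infty_x$. Compared with $\Delta^{-1}$, the operator $\square^{-1}$
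loses $\alpha^{-2}$. The null structure found in \cite{KM1} gains $\alpha$.
Bernstein's inequality from $L^r_x$ to $L^\infty_x$ on a sector gains
$\alpha^{3/r}$. So we need $\square A\in L^1_tL^r_x$ with $r\le3$. Since waves
on $\R^{1+4}$ lie in $L^2_tL^6_x$, a quadratic source provides exactly $r=3$.

\subsection{Function spaces}\label{Spaces}

Fix $0<\delta\le\frac1{20}$ and set
$$
  \sigma=1+\delta,\quad \eps=\frac\delta{20},\quad b=\frac12+\eps,\quad
  b'=\frac12-2\eps,\quad \frac1q=\frac12-\eps,\quad p=\frac q2 .
$$
Implicit constants may depend on $\delta$, $m$ and the Sobolev exponents. In
mixed norms such as $L^pL^r$ the time variable comes first. We write
$|D|=\sqrt{-\Delta}$, and $\Proj=I-\nabla\Delta^{-1}\dv$ for the Leray
projection, which is bounded on $L^r$ for $1<r<\infty$. By Sobolev's
inequality,
\begin{equation}\label{Sob}
  \dot H^1\subset L^4,\qquad |D|^{-1}:L^{4/3}\to L^2,\qquad
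  \Delta^{-1}:L^{4/3}\to\dot H^1 .
\end{equation}

Let $\chi\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. The
letters $\lambda,\mu,\nu,d$ range over $1,2,4,\dots$. The multiplier
$P_{\le\lambda}$ has symbol $\chi(|\xi|/\lambda)$. We put $P_1=P_{\le1}$,
$P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$, and
$u_\lambda=P_\lambda u$. A function \emph{has frequency $\lambda$} if its
spatial Fourier support lies in the support of the symbol of $P_\lambda$.

Let $\Lambda$ be a multiplier whose symbol is smooth, radial, positive and
equal to $|\xi|$ for $|\xi|\ge1$, and let $L=\partial_t+i\Lambda$. The spaces
$H^{s,\theta}$ and $X^{s,\theta}$ have the norms
$$
  \norm{u}_{s,\theta}
  =\norm{\langle\xi\rangle^s\langle|\tau|-|\xi|\rangle^\theta\widehat u}_{L^2},
  \qquad
  \norm{u}_{X^{s,\theta}}
  =\norm{\langle\xi\rangle^s\langle\tau+|\xi|\rangle^\theta\widehat u}_{L^2}.
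$$
The first is invariant under complex conjugation. For $\theta\ge0$ we have
$X^{s,\theta}\subset H^{s,\theta}$ and $H^{s,-\theta}\subset X^{s,-\theta}$.
Sobolev embedding in $t$, applied separately to $\pm\tau>0$, and duality give
\begin{equation}\label{Emb}
  H^{s,b}\subset L^2H^s\cap C_b(\R,H^s),\qquad H^{0,b'}\subset L^3L^2,\qquad
  L^pH^s\subset H^{s,-b'} .
\end{equation}
For $r\in\{1,p\}$ define the seminorm
$$
  \norm{F}_{Z^s_r}=\Bigl(\sum_{\lambda\ge2}
  \lambda^{2(s-2/3)}\norm{F_\lambda}_{L^rL^3}^2\Bigr)^{1/2}.
$$
By the inequalities of Bernstein and Minkowski,
\begin{equation}\label{ZEmb}
  \norm{F}_{Z^s_r}\lesssim\norm{F}_{L^rH^s}.
\end{equation}
If $U$ takes values in $\C^6$, let $U^\flat$ denote its first four components.
Solutions and sources will lie in the Banach spaces with norms
$$
  \norm{U}_{\X^s}=\norm{U}_{X^{s,b}}+\norm{LU^\flat}_{Z^s_1},\qquad
  \norm{F}_{\Y^s}=\norm{F}_{X^{s,-b'}}+\norm{F^\flat}_{Z^s_p}.
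$$

We use two standard linear estimates \cite[Proposition 2.12 and Lemma
2.11]{Tao}. They do not depend on the dispersion relation, as one sees by
conjugating with $e^{it\Lambda}$. For $\psi\in C_c^\infty(\R)$ and $0<T\le1$,
\begin{align}
  \norm{\psi(t)u}_{X^{s,b}}&\lesssim_\psi
  \norm{u(0)}_{H^s}+\norm{Lu}_{X^{s,b-1}},\label{Lin1}\\
  \norm{\chi(t/T)F}_{X^{s,b-1}}&\lesssim T^\eps\norm{F}_{X^{s,-b'}}.\label{Lin2}
\end{align}
We also use the fractional Leibniz rule \cite{KP,GO}: if $r>0$,
$2\le p_j<\infty$ and $1/p_j+1/q_j=1/2$, then
\begin{equation}\label{Leibniz}
  \norm{|D|^r(Vf)}_{L^2}\lesssim\norm{|D|^rV}_{L^{p_1}}\norm{f}_{L^{q_1}}
  +\norm{V}_{L^{q_2}}\norm{|D|^rf}_{L^{p_2}} .
\end{equation}
Together with Sobolev embedding it gives
\begin{align}
  \norm{Vf}_{H^r}&\lesssim\norm{V}_{W^{\sigma,4}}\norm{f}_{H^r}
  \qquad(0\le r\le\sigma),\label{Mult1}\\
  \norm{Vf}_{H^\delta}&\lesssim\norm{V}_{\dot H^1}\norm{f}_{H^\sigma}.
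  \label{Mult2}
\end{align}
Indeed, $W^{\sigma,4}\subset L^\infty$, so \eqref{Mult1} holds for $r=0$. For
$r=\sigma$ take $(p_1,p_2)=(4,2)$, and then interpolate. For \eqref{Mult2}
take $(p_1,p_2)=(4/\sigma,4)$.

\subsection{Reformulation as a first order system}

Put $E=\partial_tA$ and $\pi=D_0\phi$. Then \eqref{MKGa} becomes the formula
\begin{equation}\label{A0}
  A_0=(-\Delta)^{-1}\rho,\qquad \rho=\Im(\phi\overline\pi).
\end{equation}
With $A_0$ defined in this way, consider the system
\begin{equation}\label{First}
\begin{aligned}
  \partial_tA&=E,&\partial_tE&=\Delta A+\Proj J,\\
  \partial_t\phi&=\pi-iA_0\phi,\quad&
  \partial_t\pi&=\Delta\phi+2i\,\Proj A\cdot\nabla\phi-(|A|^2+m^2)\phi-iA_0\pi.
\end{aligned}
\end{equation}
Let $Q=(A,\Re\phi,\Im\phi)$ and $\Pi=(E,\Re\pi,\Im\pi)$, and set
$U=Q+i\Lambda^{-1}\Pi$. Thus $Q=\Re U$ and $\Pi=\Lambda\Im U$. Since
$LU=(\partial_tQ-\Pi)+i\Lambda^{-1}(\partial_t\Pi+\Lambda^2Q)$, the system
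\eqref{First} takes the form
\begin{equation}\label{Half}
  LU=\N(U).
\end{equation}
Here
\begin{equation}\label{NA}
  \N(U)^\flat=i\Lambda^{-1}\bigl[(\Lambda^2+\Delta)A
  +\Proj\Im(\phi\overline{\nabla\phi})-\Proj(|\phi|^2A)\bigr],
\end{equation}
and the last two components of $\N(U)$ are linear combinations of the real and
imaginary parts of
\begin{equation}\label{Nphi}
\begin{gathered}
  \Lambda^{-1}(\Lambda^2+\Delta-m^2)\phi,\qquad
  \Lambda^{-1}(\Proj A\cdot\nabla\phi),\qquad \Lambda^{-1}(|A|^2\phi),\\
  A_0\phi,\qquad \Lambda^{-1}(A_0\pi).
\end{gathered}
\end{equation}
So $\N$ is a sum of real-multilinear expressions in $U$ of degree at most
three, acting at each fixed time. By \eqref{Sob} and H\"older's inequality,
each is bounded from $H^1$ to $L^2$.

\begin{proposition}\label{Equiv}
Solutions of \eqref{MKG} satisfying \eqref{Reg} with $s=1$ correspond exactly
to solutions $U\in C([0,T],H^1)$ of \eqref{Half} with $\dv U^\flat(0)=0$.
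For such solutions,
\begin{equation}\label{dtA0}
  \partial_tA_0=(-\Delta)^{-1}\dv J .
\end{equation}
\end{proposition}

\begin{proof}
Under \eqref{Reg} the product rule for $\partial_t(A_0\phi)$ holds in
$L^{4/3}$. Hence, when $\dv A=0$, the second line of \eqref{First} is just a
rewriting of \eqref{MKGc}. Applying $\Proj$ to \eqref{MKGb} gives the first
line. Thus \eqref{MKG} implies \eqref{Half}.

Conversely, let $U$ be as stated. Then $\dv A$ is a free wave with zero data,
so it vanishes. By \eqref{First}, $\phi\in CH^1\cap C^1L^2$ and
$\pi\in CL^2\cap C^1H^{-1}$. This allows us to differentiate $\rho$, tested
against a Schwartz function of $x$, by the product rule. The two terms
containing $A_0$ cancel, and
$$
  \partial_t\rho=\Im(\phi\Delta\overline\phi)-A\cdot\nabla|\phi|^2=\dv J .
$$
Since $\rho,J\in CL^{4/3}$, \eqref{Sob} gives $A_0\in C\dot H^1$, the identity
\eqref{dtA0}, and $\partial_tA_0\in CL^2$. In particular
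$\Proj J=J+\nabla\partial_tA_0$, so \eqref{MKGb} holds.
\end{proof}

The main work is the following result.

\begin{theorem}\label{HalfThm}
Let $s\ge\sigma$, $R>0$ and $T=c(1+R)^{-2/\eps}$, where $c=c(s,\delta,m)>0$ is
small. For each $U_0\in H^s$ with $\norm{U_0}_{H^\sigma}\le R$ there is a
$U\in\X^s$ which solves \eqref{Half} on $[0,T]$ with $U(0)=U_0$. The map
$U_0\mapsto U$ is Lipschitz on $H^s$-bounded sets of such data. Two elements of
$\X^\sigma$ which solve \eqref{Half} on an interval $[0,T']$ with the same data
agree on that interval.
\end{theorem}

To return to \eqref{MKG} we need two lemmas, proved in section \ref{Elliptic}.
Note that $\partial_t\phi=(I+K_\phi)\pi$, where $K_\phi$ is the real-linear
operator
$$
  K_\phi\pi=-i\phi\,(-\Delta)^{-1}\Im(\phi\overline\pi).
$$

\begin{lemma}\label{Data}
If $s\ge\sigma$ and $\phi\in H^s$, then $I+K_\phi$ is an isomorphism of
$H^{s-1}$. In operator norm, it and its inverse are bounded by a polynomial in
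$\norm{\phi}_{H^s}$, and are Lipschitz in $\phi$ on bounded sets.
\end{lemma}

\begin{lemma}\label{Class}
Consider an admissible solution on an interval of length at most $1$. For all
sufficiently small $\delta$, the corresponding $U$ extends to an element of
$\X^\sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}(a)--(d)]
Take $\delta\le s-1$. Lemma \ref{Data} converts $H^s$ data into $U(0)\in H^s$,
with a polynomial bound. The same lemma, \eqref{A0} and \eqref{dtA0} convert
$U\in CH^s$ into fields satisfying \eqref{Reg}. Both conversions are Lipschitz
on bounded sets. So (a) follows from Theorem \ref{HalfThm} and Proposition
\ref{Equiv}. The solution is admissible because $A,\phi\in H^{s,b}$ and
$\pi\in H^{s-1,b}$. Part (b) follows from Lemma \ref{Class} and Theorem
\ref{HalfThm}, applied on successive intervals.

Now take an admissible solution on $[0,T]$ with $H^s$ data. Choose $\delta$
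small enough for Lemma \ref{Class}, and let
$R=1+\sup_t\norm{U(t)}_{H^\sigma}$. Let $T_1$ be the time which Theorem
\ref{HalfThm} assigns to $s$ and $R$. Apply that theorem successively at the
finitely many times $jT_1/2<T$. By uniqueness, $U\in C([0,T],H^s)$, which is
(c). By the Lipschitz bound, the same steps can be carried out for all
sufficiently close data, whose solutions stay within distance $1$ of $U$.
Consecutive pieces agree where they overlap, so smooth cutoffs in $t$ join them
into an admissible solution. This proves (d).
\end{proof}

Part (e) is proved in section \ref{Smooth}.

\section{Proof of Theorem \ref{HalfThm} for $s=\sigma$}\label{Core}

For $0<T\le1$ put $W_T(U_0,F)=\chi(t)V$, where $LV=\chi(t/T)F$ and
$V(0)=U_0$. For every $s$,
\begin{equation}\label{Lin}
  \norm{W_T(U_0,F)}_{\X^s}\lesssim\norm{U_0}_{H^s}+T^\eps\norm{F}_{\Y^s}.
\end{equation}
The $X^{s,b}$ part of this is \eqref{Lin1} and \eqref{Lin2}. For the $Z^s_1$
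part, write $L(\chi V)=\chi(t)\chi(t/T)F+\chi'V$. H\"older's inequality in $t$
gains $T^{1-1/p}=T^{2\eps}$ on the first term. For the second use \eqref{ZEmb},
and then \eqref{Lin1} with $\psi=\chi'$ and \eqref{Lin2}.

We shall prove five nonlinear estimates:
\begin{align}
  \norm{uvw}_{L^pH^\delta}
  &\lesssim\norm{u}_{\sigma,b}\norm{v}_{\sigma,b}\norm{w}_{\sigma,b},\label{E1}\\
  \norm{\Delta^{-1}(uv)}_{L^pW^{\sigma,4}}
  &\lesssim\norm{u}_{\sigma,b}\norm{v}_{\delta,b},\label{E2}\\
  \norm{\Proj(u\nabla v)}_{Z^\delta_p}
  &\lesssim\norm{u}_{\sigma,b}\norm{v}_{\sigma,b},\label{E3}\\
  \norm{\Proj(u\nabla v)}_{X^{\delta,-b'}}
  &\lesssim\norm{u}_{\sigma,b}\norm{v}_{\sigma,b},\label{E4}\\
  \norm{\Proj a\cdot\nabla v}_{\delta,-b'}
  &\lesssim\bigl(\norm{a}_{X^{\sigma,b}}+\norm{La}_{Z^\sigma_1}\bigr)
  \norm{v}_{\sigma,b}.\label{E5}
\end{align}
They imply that \emph{each multilinear term of $\N$ is bounded from
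$\X^\sigma$ to $\Y^\sigma$}. To see this, note that $\norm{U}_{\X^\sigma}$
controls $A,\phi$ in $H^{\sigma,b}$ and $\pi$ in $H^{\delta,b}$, and go through
\eqref{NA} and \eqref{Nphi}.
\begin{itemize}
\item The linear terms lie in $L^2H^\sigma$. The one in \eqref{NA} is supported
in $|\xi|\le1$, so its $Z^\sigma_p$ seminorm is zero.
\item The quadratic term in \eqref{NA} is covered by \eqref{E3} and \eqref{E4}.
The one in \eqref{Nphi} is covered by \eqref{E5} and its complex conjugate,
since $A=\Re a$ with $a=U^\flat$.
\item The cubic terms lie in $L^pH^\sigma$. For those containing $A_0$ use
\eqref{E2} and \eqref{Mult1}, and for the others use \eqref{E1}. By \eqref{Emb}
and \eqref{ZEmb}, $L^pH^\sigma\subset\Y^\sigma$.
\end{itemize}

Consequently, if $T^\eps(1+R)^2$ is small, $U\mapsto W_T(U_0,\N(U))$ is a
contraction of a ball of radius $CR$ in $\X^\sigma$. Its fixed point solves
\eqref{Half} on $[0,T]$ and is Lipschitz in $U_0$.

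For uniqueness, let $U,U'\in\X^\sigma$ be solutions on $[0,T']$ with equal
data. For $T\le\min(1,T')$, let $\kappa$ be the infimum of
$\norm{V}_{\X^\sigma}$ over all $V$ equal to $U-U'$ on $[0,T]$. On that
interval $\N(U)-\N(U')$ is a sum of multilinear terms in $V,U,U'$, each
containing $V$ once. So \eqref{Lin} gives
$$
  \kappa\lesssim T^\eps
  \bigl(1+\norm{U}_{\X^\sigma}+\norm{U'}_{\X^\sigma}\bigr)^2\kappa ,
$$
and $\kappa=0$ for small $T$. The norms are invariant under time translation,
so steps of the same length cover $[0,T']$.

It remains to prove \eqref{E1}--\eqref{E5}. Dispersion enters only through the
following inequality, proved in the appendix. If $u$ has frequency $\lambda$
and its spatial Fourier support lies in a cube of side $\mu\lesssim\lambda$,
then
\begin{equation}\label{Cube}
  \norm{u}_{L^qL^6}\lesssim\mu^{1/3+\eps}\lambda^{1/2}\norm{u}_{0,b}.
\end{equation}
We record two consequences:
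\begin{align}
  \norm{u_\lambda}_{L^qL^r}
  &\lesssim\lambda^{3/2-4/r+\eps}\norm{u_\lambda}_{0,b}
  &&(6\le r\le\infty),\label{Str}\\
  \norm{P_\mu(u_\lambda v_{\lambda'})}_{L^pL^3}
  &\lesssim\mu^{2/3+2\eps}\lambda\norm{u_\lambda}_{0,b}\norm{v_{\lambda'}}_{0,b}
  &&(\lambda\sim\lambda'\gtrsim\mu).\label{HH}
\end{align}
The first is the case $\mu\sim\lambda$, followed by Bernstein's inequality. For
the second, split both factors along a grid of frequency cubes of side $\mu$.
A cube $c$ interacts only with the $O(1)$ cubes near $-c$. Apply H\"older's
inequality and \eqref{Cube} to each pair, and sum by Cauchy-Schwarz.

In the proofs below, the norms on the right of \eqref{E1}--\eqref{E5} are
normalized to be $1$.

\subsection{Proof of \eqref{E1}}

By symmetry, consider frequencies $\lambda\ge\mu\ge\nu$. Put the first two
factors in $L^qL^6$ by \eqref{Str}, and the third in $L^\infty L^6$ by
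Bernstein's inequality. This gives
$$
  \norm{u_\lambda v_\mu w_\nu}_{L^pH^\delta}
  \lesssim\lambda^\delta(\lambda\mu)^{-1/6+\eps-\delta}\nu^{1/3-\delta}.
$$
Summing in $\nu$ and then in $\mu$ leaves $\lambda^{2\eps-2\delta}$, which is
summable.

\subsection{Proof of \eqref{E2} and \eqref{E3}}

Let the output have frequency $\mu\ge2$. Either the inputs have comparable
frequencies $\lambda\gtrsim\mu$, or one has frequency $\nu\ll\mu$ and the other
has frequency $\sim\mu$.

Consider \eqref{E2}. In the first case use Bernstein's inequality and
\eqref{HH}. In the second, use \eqref{Str} with $r=12$ for the low frequency
and $r=6$ for the high one. Whichever input is the low one, the Sobolev weights
contribute at most $\nu^{-1-\delta}\mu^{-\delta}$. Thus
$$
  \norm{P_\mu(uv)}_{L^pL^4}
  \lesssim\sum_{\lambda\gtrsim\mu}\mu^{1+2\eps}\lambda^{-2\delta}
  +\sum_{\nu\ll\mu}\nu^{1/6+\eps-\delta}\mu^{5/6+\eps-\delta}
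  \lesssim\mu^{1+2\eps-2\delta}.
$$
After multiplication by $\mu^{\sigma-2}$ this is $\mu^{2\eps-\delta}$, which is
summable. By \eqref{Sob}, the remaining output frequency $\mu=1$ is controlled
by $\norm{uv}_{L^pL^{4/3}}\le\norm{u}_{L^qL^4}\norm{v}_{L^qL^2}\lesssim1$.

Consider \eqref{E3}. In the first case use \eqref{HH}. In the second, the
identity $\Proj(u\nabla v)=-\Proj(v\nabla u)$ lets us place the derivative on
the low frequency, and we put both factors in $L^qL^6$. Thus
\begin{align*}
  \norm{P_\mu\Proj(u\nabla v)}_{L^pL^3}
  &\lesssim\sum_{\lambda\gtrsim\mu}\mu^{2/3+2\eps}\lambda^{-2\delta}
  +\sum_{\nu\ll\mu}\nu^{5/6+\eps-\delta}\mu^{-1/6+\eps-\delta}\\
  &\lesssim\mu^{2/3+2\eps-2\delta}.
\end{align*}
After multiplication by $\mu^{\delta-2/3}$ this is again $\mu^{2\eps-\delta}$.

\subsection{Proof of \eqref{E4} and \eqref{E5}}

Both estimates are dual to bounds for the form
$$
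  I(B,v,w)=\int_{\R^{1+4}}(B\cdot\nabla v)\,w\,dt\,dx,\qquad \dv B=0 .
$$

\begin{lemma}\label{Null}
Let $B,v,w$ have frequencies $\lambda_0,\lambda_1,\lambda_2$, the smallest
being $\mu$ and the largest $\lambda$. Assume $\dv B=0$ and
$\norm{v}_{0,b'}=\norm{w}_{0,b'}=1$. Then
\begin{align}
  |I(B,v,w)|&\lesssim\lambda_1\lambda_2\,\mu^{10\eps}\norm{B}_{X^{0,b'}},
  \label{NullA}\\
  |I(B,v,w)|&\lesssim\lambda\mu^{1+10\eps}
  \bigl(\norm{B}_{X^{0,b'}}+\lambda_0^{-2/3}\norm{LB}_{L^1L^3}\bigr).
  \label{NullB}
\end{align}
The term containing $LB$ can be omitted if $\lambda_0=1$.
\end{lemma}

Let us first deduce \eqref{E4} and \eqref{E5}. The form vanishes unless the two
largest frequencies are comparable. In that case
$\lambda_i\lambda_j\gtrsim\lambda\mu$ whenever $i\ne j$.

For \eqref{E4} we must bound $I(\Proj G,\overline v,\overline u)$ when
$\norm{G}_{X^{-\delta,b'}}=1$. For \eqref{E5} we must bound $I(\Proj a,v,w)$
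when $\norm{w}_{-\delta,b'}=1$. Decompose all three functions dyadically, and
use \eqref{NullA} and \eqref{NullB} respectively. Each term is at most a
constant times
$$
  \mu^{10\eps}\Bigl(\frac{\lambda_k}{\lambda_i\lambda_j}\Bigr)^{\delta}
  c_{\lambda_0}c'_{\lambda_1}c''_{\lambda_2}
  \lesssim\mu^{-\delta/2}c_{\lambda_0}c'_{\lambda_1}c''_{\lambda_2}.
$$
Here $\lambda_k$ is the frequency of the test function, $\lambda_i,\lambda_j$
are the other two, and the sequences $c,c',c''$ are bounded in $\ell^2$. We sum
over the two comparable frequencies by Cauchy-Schwarz, and then over $\mu$.

\begin{proof}[Proof of Lemma \ref{Null}]
Since $I$ is antisymmetric in $v,w$, we may assume $\lambda_1\le\lambda_2$, so
that $\lambda_2\sim\lambda$. By \eqref{Emb} all three functions lie in
$L^3L^2$, and Bernstein's inequality gives
$|I|\lesssim\lambda_0^2\lambda_1\norm{B}_{X^{0,b'}}$. This settles the case
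$\lambda_0=1$, and it justifies the decompositions below. Assume
$\lambda_0\ge2$.

Write $B=\sum B^{d_0}$, where $B^1$ is cut off by $\chi(z)$, and $B^{d_0}$ for
$d_0\ge2$ by $\chi(z/d_0)-\chi(2z/d_0)$, with $z=\tau+|\xi|$. Write
$v=\sum v^{d_1}$ and $w=\sum w^{d_2}$ in the same way, with $z=|\tau|-|\xi|$.
For a given triple put
$$
  I'=I(B^{d_0},v^{d_1},w^{d_2}),\qquad d=\max(d_0,d_1,d_2),\qquad
  \alpha=\min\bigl(1,(d/\mu)^{1/2}\bigr).
$$
There are $O(d^\eps)$ triples with a given $d$. On each piece, raising the
index $b'$ to $b$ costs at most a factor $d^{3\eps}$.

\emph{Step 1: the symbol.} We recall the classical null form bound (compare
\cite{KM2,KS}). Let $\xi+\eta+\zeta=0$ be spatial frequencies of $B,v,w$ which
contribute to $I'$, and let $x\le y\le z$ be their lengths in increasing order.
By Heron's formula,
$$
  4|\xi\wedge\eta|^2=(x+y+z)(-x+y+z)(x-y+z)(x+y-z).
$$
The first two factors are $O(\lambda)$ and the last two are $O(\mu)$. Since the
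time frequencies also sum to zero, one of the four factors is $O(d)$. Hence so
is the last, which is the smallest. Therefore
\begin{equation}\label{Wedge}
  |\xi\wedge\eta|=|\xi\wedge\zeta|\lesssim\alpha\lambda\mu .
\end{equation}
As $\xi\cdot\widehat B=0$, it follows that
$|\widehat B\cdot\eta|\le|\widehat B|\,|\xi\wedge\eta|/|\xi|
\lesssim\alpha\lambda_1|\widehat B|$.

\emph{Step 2: H\"older's inequality.} By Step 1,
$|I'|\lesssim\alpha\lambda_1\int fgh\,dt\,dx$, where
$\widehat f,\widehat g,\widehat h$ are the absolute values of the Fourier
transforms of the three pieces, in any order. Let $f$ correspond to a piece
with $d_j=d$, and let $\nu$ be the frequency of $g$. Apply H\"older's
inequality, and apply Bernstein's inequality ($L^2\to L^3$ or
$L^6\to L^\infty$) to the factor of lowest frequency. With \eqref{Str} this
gives
\begin{align*}
  \int fgh\,dt\,dx
  &\lesssim\mu^{2/3}\norm{f}_{L^2L^2}\norm{g}_{L^qL^6}\norm{h}_{L^{1/\eps}L^2}\\
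  &\lesssim\mu^{2/3}\nu^{5/6+\eps}d^{-1/2+8\eps}\norm{B}_{X^{0,b'}} .
\end{align*}
Since $\sum_d\alpha d^{-1/2+9\eps}\lesssim\mu^{-1/2+9\eps}$, the triples for
which $g$ can be chosen with frequency at most $\nu$ contribute in total
\begin{equation}\label{Generic}
  \lesssim\lambda_1\mu^{1/6+9\eps}\nu^{5/6+\eps}\norm{B}_{X^{0,b'}} .
\end{equation}
Taking $\nu=\lambda$ proves \eqref{NullA}. This implies \eqref{NullB} if
$\lambda_1=\mu$.

So assume $\lambda_0=\mu$, whence $\lambda_1\sim\lambda_2\sim\lambda$. If
$d_1=d$ or $d_2=d$, we let $g$ correspond to $B$. Then \eqref{Generic} with
$\nu=\mu$ is the bound required in \eqref{NullB}. Only the triples with
$d=d_0>\max(d_1,d_2)$ remain. For these, $d\ge2$.

\emph{Step 3: sectors.} Let $\omega$ run over a maximal $\alpha/4$-separated
subset of $S^3$. Take a partition of unity $\{\chi_\omega\}$ on $S^3$, with
$\chi_\omega$ supported within $\alpha/2$ of $\omega$ and with derivatives of
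order $j$ bounded by $C_j\alpha^{-j}$. Put $B^\omega=\chi_\omega(D/|D|)B^d$.
Let $v^\omega,w^\omega$ be the Fourier restrictions of $v^{d_1},w^{d_2}$ to the
double cone $|\eta\wedge\omega|\le C\alpha|\eta|$. By \eqref{Wedge}, if $C$ is
large then $I'=\sum_\omega I(B^\omega,v^\omega,w^\omega)$. The cones have
bounded overlap, so by \eqref{Emb} and Cauchy-Schwarz,
\begin{equation}\label{Overlap}
  \sum_\omega\norm{v^\omega}_{L^\infty L^2}\norm{w^\omega}_{L^\infty L^2}
  \lesssim\norm{v^{d_1}}_{0,b}\norm{w^{d_2}}_{0,b}\lesssim d^{6\eps}.
\end{equation}
We claim that
\begin{equation}\label{Sector}
  \norm{\omega\cdot B^\omega}_{L^1L^\infty}+\alpha\norm{B^\omega}_{L^1L^\infty}
  \lesssim\alpha^2d^{-1}\mu^{4/3}\norm{LB}_{L^1L^3}.
\end{equation}

Rotate so that $\omega=e_1$, and write $\xi=(\xi_1,\xi')$. On the Fourier
support of $B$ the symbol of $L$ is $i(\tau+|\xi|)$. So $B^\omega=d^{-1}k*LB$,
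where
$$
  \widehat k(\tau,\xi)=\beta(|\xi|/\mu)\,\chi_\omega(\xi/|\xi|)\,
  \psi\bigl((\tau+|\xi|)/d\bigr),\qquad
  \psi(z)=\frac{\chi(z)-\chi(2z)}{iz},
$$
and $\beta\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac12,2]$. Substitute
$\xi_1=\mu y_1$, $\xi'=\alpha\mu y'$ and $\tau=d\,y_0-\mu y_1$. Then
$$
  \frac{\tau+|\xi|}{d}
  =y_0+\frac{\alpha^2\mu}{d}\cdot
  \frac{|y'|^2}{y_1+\sqrt{y_1^2+\alpha^2|y'|^2}},
  \qquad \frac{\alpha^2\mu}{d}\le1 .
$$
As a function of $y$, $\widehat k$ is therefore supported where $y_1\sim1$ and
$|y_0|+|y'|\lesssim1$, and each of its derivatives is uniformly bounded. Hence
$$
  |k(t,x)|\lesssim d\alpha^3\mu^4
  \bigl(1+d|t|+\mu|x_1-t|+\alpha\mu|x'|\bigr)^{-10},
$$
and so $\norm{k}_{L^1L^{3/2}}\lesssim\alpha\mu^{4/3}$. Young's inequality now
bounds the second term in \eqref{Sector}. For the first, $\dv B=0$ gives
$\widehat B_1=-(\xi'/\xi_1)\cdot\widehat{B'}$, where $B=(B_1,B')$. Since
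$\xi'/\xi_1=\alpha y'/y_1$, the same argument applies with an extra factor
$\alpha$. This proves \eqref{Sector}.

In $L^\infty L^2$, a derivative of $v^\omega$ costs $\lambda$ in the direction
$\omega$ and only $\alpha\lambda$ in the orthogonal directions. Thus
\eqref{Overlap} and \eqref{Sector} yield
$$
  |I'|\lesssim\lambda\,\alpha^2d^{-1+6\eps}\mu^{4/3}\norm{LB}_{L^1L^3}.
$$
Since $\sum_d\alpha^2d^{-1+7\eps}\lesssim\mu^{-1+7\eps}$, the remaining triples
contribute at most $C\lambda\mu^{1/3+7\eps}\norm{LB}_{L^1L^3}$. This proves
\eqref{NullB}.
\end{proof}

\section{Higher regularity}

Everything here follows from one lemma. Let each of the families
$E_0^r,\dots,E_k^r$, indexed by $r\ge0$, be one of $H^{c+r}$ (with $c$ fixed),
$\X^{\sigma+r}$ or $\Y^{\sigma+r}$. In all cases
$\norm{u}_{E^r}^2\sim\sum_\lambda\lambda^{2r}\norm{u_\lambda}_{E^0}^2$.

\begin{lemma}\label{Tame}
Let $M:E_1^0\times\dots\times E_k^0\to E_0^0$ be bounded and real-multilinear.
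Suppose that inputs with Fourier support in $|\xi|\le2\lambda$ give an output
with Fourier support in $|\xi|\le2k\lambda$. Then for $r\ge0$,
$$
  \norm{M(u^1,\dots,u^k)}_{E_0^r}
  \lesssim\sum_j\norm{u^j}_{E_j^r}\prod_{i\ne j}\norm{u^i}_{E_i^0}.
$$
\end{lemma}

\begin{proof}
Let $r>0$. Group the dyadic terms by the largest frequency $\lambda$ and the
first position $j$ at which it occurs. With $P_{\le1/2}=0$, this writes
$M(u^1,\dots,u^k)$ as
$$
  \sum_j\sum_\lambda M\bigl(P_{\le\lambda/2}u^1,\dots,P_{\le\lambda/2}u^{j-1},
  u^j_\lambda,P_{\le\lambda}u^{j+1},\dots,P_{\le\lambda}u^k\bigr).
$$
The projection $P_\nu$ annihilates the terms with $\lambda\ll\nu$. So
$$
  \nu^r\norm{P_\nu M(u^1,\dots,u^k)}_{E_0^0}\lesssim
  \sum_j\sum_{\lambda\gtrsim\nu}\Bigl(\frac\nu\lambda\Bigr)^r
  \lambda^r\norm{u^j_\lambda}_{E_j^0}\prod_{i\ne j}\norm{u^i}_{E_i^0}.
$$
Now take the $\ell^2$ norm in $\nu$, using Young's inequality for sequences.
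\end{proof}

\subsection{Proof of Theorem \ref{HalfThm} for $s>\sigma$}

Let $U,U'$ lie in the ball of $\X^\sigma$ used in section \ref{Core}. By Lemma
\ref{Tame}, $\norm{\N(U)}_{\Y^s}\lesssim(1+R)^2\norm{U}_{\X^s}$ and
\begin{multline}\label{TameDiff}
  \norm{\N(U)-\N(U')}_{\Y^s}\lesssim(1+R)^2\Bigl[\norm{U-U'}_{\X^s}\\
  +\bigl(\norm{U}_{\X^s}+\norm{U'}_{\X^s}\bigr)\norm{U-U'}_{\X^\sigma}\Bigr].
\end{multline}
If $c$ is small, \eqref{Lin} shows that the Picard iterates, started from zero,
satisfy
$$
  \norm{U^{(n+1)}}_{\X^s}\le C\norm{U_0}_{H^s}+\tfrac12\norm{U^{(n)}}_{\X^s}.
$$
So they are bounded by $2C\norm{U_0}_{H^s}$. By Fatou's lemma for the dyadic
sum, their limit in $\X^\sigma$ obeys the same bound. For two fixed points,
insert \eqref{TameDiff} in \eqref{Lin}. The first term is absorbed on the left,
and the second is controlled by the Lipschitz bound already known in
$\X^\sigma$. This completes the proof of Theorem \ref{HalfThm}.

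\subsection{Smooth solutions}\label{Smooth}

We prove Theorem \ref{Main}(e). By part (c), $U\in C([0,T],H^k)$ for all $k$.
The terms of $\N$ are bounded from $H^1$ to $L^2$, and hence from $H^{k+1}$ to
$H^k$ by Lemma \ref{Tame}. The equation $\partial_tU=-i\Lambda U+\N(U)$ then
gives $U\in C^j([0,T],H^k)$ for all $j,k$, by induction on $j$. Differentiating
\eqref{A0} and using \eqref{Sob}, we find that all derivatives of $A_0$ lie in
$C([0,T],L^4)$. So $A$, $\phi$ and $A_0$ are smooth.

\section{Elliptic estimates}\label{Elliptic}

\subsection{Proof of Lemma \ref{Data}}

By \eqref{Sob} and \eqref{Mult2}, the trilinear map
$(f,g,\pi)\mapsto f\Delta^{-1}\Im(g\overline\pi)$ is bounded from
$H^\sigma\times H^\sigma\times L^2$ to $H^\delta$. Lemma \ref{Tame} gives
\begin{equation}\label{Gain}
  \norm{K_\phi\pi}_{H^{r+\delta}}\lesssim\norm{\phi}_{H^s}^2\norm{\pi}_{H^r}
  \qquad(0\le r\le s-\sigma),
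\end{equation}
and the corresponding bound for differences in $\phi$. The case $r=s-\sigma$
shows that $I+K_\phi$ is bounded on $H^{s-1}$ and Lipschitz in $\phi$ on
bounded sets. Next, with $\rho=\Im(\phi\overline\pi)$,
$$
  \Re\int(K_\phi\pi)\overline\pi\,dx=\int\rho\,(-\Delta)^{-1}\rho\,dx\ge0 .
$$
By the Lax-Milgram lemma, $I+K_\phi$ has an inverse of norm at most $1$ on the
real Hilbert space $L^2$. If $(I+K_\phi)\pi=f\in H^{s-1}$, then
$\pi=f-K_\phi\pi$. Finitely many applications of \eqref{Gain} raise the
regularity of $\pi$ from $L^2$ to $H^{s-1}$, with a bound polynomial in
$\norm{\phi}_{H^s}$. The resolvent identity gives the Lipschitz bound for the
inverse.

\subsection{Proof of Lemma \ref{Class}}

Let the interval be $[0,T]$, $T\le1$. Choose $\delta$ so small that $\sigma$
and $b$ do not exceed the exponents $s$ and $\theta$ in the definition of
admissibility. By \eqref{Mult2}, $\pi\in C([0,T],H^\delta)$, so
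$U(0)\in H^\sigma$. In view of \eqref{Lin}, it suffices to extend $\N(U)$ from
$[0,T]$ to an element of $\Y^\sigma$.

Extend $A,\phi$ to elements of $H^{\sigma,b}$. The bounds for \eqref{NA} in
section \ref{Core} used only these norms. So by \eqref{Lin}, $U^\flat$ has an
extension $a$ with $\norm{a}_{X^{\sigma,b}}+\norm{La}_{Z^\sigma_1}<\infty$.
The first three terms of \eqref{Nphi} can now be treated as before. We extend
the last two by zero. By \eqref{Mult1} they lie in $L^pH^\sigma$, provided that
$$
  A_0\in L^p([0,T],W^{\sigma,4}).
$$

If $\pi$ extends to $H^{\delta,b}$, this is \eqref{E2}. If instead
$\partial_t\phi$ does, use \eqref{MKGa}. Its first term is covered by
\eqref{E2}. For its second term $G=|\phi|^2A_0$, Sobolev's inequality gives
$$
  \norm{\Delta^{-1}G}_{W^{\sigma,4}}
  \lesssim\norm{G}_{L^{4/3}}+\norm{G}_{L^{4/(2-\delta)}}
  \le\bigl(\norm{\phi}_{L^4}^2+\norm{\phi}_{L^{8/(1-\delta)}}^2\bigr)
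  \norm{A_0}_{L^4}.
$$
The right side is in $L^p([0,T])$. Indeed, \eqref{Str} puts $\phi$ in
$L^qL^{8/(1-\delta)}$, because $1+\delta/2+\eps<\sigma$.

\section*{Appendix}

We prove \eqref{Cube}, following the method of \cite{KT}. Since $q>2$, Young's
inequality suffices and no endpoint argument is needed.

For $\lambda=1$, use Bernstein's inequality and \eqref{Emb}. Otherwise cut the
support into $O(1)$ pieces and rotate. After changing $\lambda$ and $\mu$ by
bounded factors, we may assume that the support lies in the ball
$|\xi-\lambda e_1|\le\mu$, with $\mu\le\lambda/10$. Let $S(t)$ be the
multiplier with symbol $e^{it|\xi|}\chi(|\xi-\lambda e_1|/\mu)$. Then
$S(t)S(t')^*$ is convolution with a constant times
$$
  k_{t-t'}(x)=\int e^{ix\cdot\xi+i(t-t')|\xi|}
  \chi(|\xi-\lambda e_1|/\mu)^2\,d\xi .
$$
Fix $\xi_1$ and put $\xi'=\mu y$, $|y|\le2$. Then
$|\xi|=\xi_1+(\mu^2/\lambda)g(y)$, where $g(y)=\lambda|y|^2/(\xi_1+|\xi|)$.
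Each derivative of $g$ is uniformly bounded, and its Hessian is at least
$\lambda\xi_1^2|\xi|^{-3}\gtrsim1$. Stationary phase in $y\in\R^3$, followed by
integration in $\xi_1$, gives
$$
  \norm{k_t}_{L^\infty}\lesssim\mu^4(1+\mu^2|t|/\lambda)^{-3/2}.
$$
Interpolating with the trivial $L^2$ bound, we get
$$
  \norm{S(t)S(t')^*}_{L^{6/5}\to L^6}
  \lesssim\mu^{8/3}(1+\mu^2|t-t'|/\lambda)^{-1}.
$$
As a function of $t-t'$, the right side has $L^{q/2}$ norm
$$
  \lesssim\mu^{8/3}(\lambda/\mu^2)^{1-2\eps}\le\mu^{2/3+2\eps}\lambda .
$$
By Young's inequality in time and the $TT^*$ argument,
$$
  \norm{S(\pm t)f}_{L^qL^6}\lesssim\mu^{1/3+\eps}\lambda^{1/2}\norm{f}_{L^2}.
$$
Finally, substitute $\tau=\pm|\xi|+z$ on the regions $\pm\tau>0$. This writes
$$
  u(t)=\sum_\pm\int_\R e^{itz}S(\pm t)f_{\pm,z}\,dz,\qquad
  \sum_\pm\int_\R\norm{f_{\pm,z}}_{L^2}\,dz\lesssim\norm{u}_{0,b},
$$
where the last bound follows from Cauchy-Schwarz, since $b>\frac12$.
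Minkowski's inequality now gives \eqref{Cube}.

\end{document}
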